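\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{question}[thm]{Question}
\newtheorem*{TA}{Theorem~\ref{main}}
\newtheorem*{TB}{Theorem~\ref{upper}}
\newtheorem*{TC}{Theorem~\ref{lower}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\DP}{D_{\mathrm{Pois}}}

\newcommand{\maintext}{For every $d\ge 2$ there are constants $0<c_d<C_d$ such that, for all $r\ge 1$,
\[
c_d\, r\,e^{-(d-1)r}\le \DP(\HH^d,r)\le C_d\, r\,e^{-(d-1)r}.
\]
In particular, $\DP(\HH^d,r)\to 0$ as $r\to\infty$.}

\newcommand{\uppertext}{Let $\X$ be a homogeneous hyperbolic space. There is a constant $C$ such that, for all sufficiently large $\ell$, every $\ell$-separated Poisson factor in $\X$ has intensity at most $C\ell/v(\ell)$.}

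\newcommand{\lowertext}{Let $\X$ be a homogeneous hyperbolic space with growth rate $h$. There is a constant $C$ such that, for all $\ell\ge 1$, random sequential adsorption, stopped at a suitable finite time, is an $\ell$-separated Poisson factor of intensity at least $(h\ell/4-C)/v(\ell)$.}

\title{The density of Poisson factor packings in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Euclidean space, a rule that uses only independent local randomness can pack balls almost optimally.
Bowen, Michelen, and Perkins showed that this fails in the hyperbolic plane, and asked whether the best density of such a Poisson factor packing of $\HH^d$ tends to zero as the radius $r$ grows.
We prove that it does in every dimension, and that its exact order is $re^{-(d-1)r}$.
Thus no Poisson factor beats the random greedy packing by more than a constant factor.
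The proof also determines the order of the largest intensity of a separated Poisson factor in every rank one symmetric space of noncompact type and in every non-elementary hyperbolic group.
\end{abstract}

\section{Introduction}

We determine, up to a constant factor, how densely one can pack large balls in hyperbolic space using only independent local randomness.
Namely, let $\eta$ be a Poisson process of intensity $1$ on $\HH^d\times[0,T]$, for some $T>0$.
A random packing of $\HH^d$ by balls of radius $r$ is a \emph{Poisson factor} if it is a measurable function of $\eta$ that commutes with all isometries.
Its \emph{density} is the probability that it covers a given point.
Following Bowen, Michelen, and Perkins \cite{BMP26}, we set
\[
\DP(\HH^d,r):=\sup\big\{\text{densities of Poisson factor packings of $\HH^d$ by balls of radius $r$}\big\}.
\]
Among the open questions in \cite{BMP26} is whether $\lim_{r\to\infty}\DP(\HH^d,r)=0$.
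The following theorem answers this question and gives the rate.

\begin{thm}\label{main}
\maintext
\end{thm}

The upper bound places no restriction on $T$ or on how far the rule may look before placing a ball.
Since density is weakly continuous, it also holds for weak limits of Poisson factors.
For comparison, a packing to which no ball can be added has density at least of order $e^{-(d-1)r}$, because doubling its radii gives a covering.
Theorem \ref{main} says that Poisson factors can gain a factor of order $r$ over this bound and no more.

\emph{Some history:}
A ball in $\HH^d$ has a definite fraction of its volume near its boundary, so the Euclidean definition of density behaves badly there.
Bowen and Radin \cite{BR03} resolved this difficulty by working with isometry-invariant random packings.
They found the optimal packings of $\HH^2$ for an unbounded sequence of radii, along which the densities tend to $3/\pi$.
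Bowen, Michelen, and Perkins used sofic entropy for free groups to prove that these packings are not weak limits of Poisson factors.
They showed that $\DP(\HH^2,r)$ is strictly smaller than the optimal density for all large $r$ \cite[Theorem 6]{BMP26}, and deduced a phase transition for hard disks in $\HH^2$.
That theorem is the closest predecessor of Theorem \ref{main}.
It is specific to the plane and does not show that the density decays.

\subsection{Connections to independent sets in trees}

The analogous problem on the $\Delta$-regular tree asks for the largest density of an independent set that is a factor of i.i.d.\ labels.
The greedy algorithm achieves $(1+o(1))\log\Delta/\Delta$; compare Shearer's theorem on triangle-free graphs \cite{She83}.
Bollob\'as's bound for random regular graphs \cite{Bol81} shows that this is the right order.
Following work of Gamarnik and Sudan \cite{GS17}, Rahman and Vir\'ag \cite{RV17} proved that the constant is right as well.

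These upper bounds come from counting configurations on random regular graphs.
Such counts also underlie the entropy inequalities for trees in \cite{Bow10,BS18,GH19}.
Cs\'oka, Harangi, and Vir\'ag \cite{CHV20} gave a different approach, which derives entropy inequalities from expansion and applies to more general graphs.
We too avoid finite models.
We reveal the Poisson process gradually and record where in space the information about each ball comes from.

Our argument uses only coarse geometry, so we carry it out in the \emph{homogeneous hyperbolic spaces} of Definition \ref{space}.
These include $\HH^d$, the other rank one symmetric spaces of noncompact type, and the Cayley graphs of non-elementary hyperbolic groups.
We write $v(t)$ for the volume of a ball of radius $t$, and we call a set \emph{$\ell$-separated} if its points are at mutual distance at least $\ell$.
Theorem \ref{main} follows from the case $\ell=2r$ of the next two theorems.

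\begin{thm}\label{upper}
\uppertext
\end{thm}

\begin{thm}\label{lower}
\lowertext
\end{thm}

The idea of the upper bound is as follows.
Take two opposite cones of length slightly less than $\ell/2$.
They cannot both contain a point of an $\ell$-separated set.
We show that the contents of the cones can be coordinated in this way only if at least one of them receives information from the half-space behind it.
On the other hand, an event of probability $p$ receives only $p\log(1/p)$ units of information in total.
Hyperbolicity ensures that each unit serves a bounded measure of pairs of cones, and comparing supply with demand gives the theorem.

\subsection{Outline}

In Section \ref{geometry} we define our spaces and establish the required facts about cones.
In Section \ref{information} we attach an information measure to a function of a Poisson process and prove Proposition \ref{coordination}, which bounds the cost of making two such functions avoid each other.
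We combine these results in Section \ref{upper section} to prove Theorem \ref{upper}.
Section \ref{greedy} contains the proofs of Theorems \ref{lower} and \ref{main}.
Finally, Section \ref{remarks} gives two consequences and discusses what remains open.

\section{Hyperbolic Spaces}\label{geometry}

We begin by fixing the class of spaces under consideration.
Throughout, $|xy|$ is the distance between $x$ and $y$, and $B(x,t)$ is the closed ball of radius $t$ about $x$.

\begin{defn}\label{space}
Let $\X$ be a proper metric space with a base point $o$.
Let $G$ be a unimodular, locally compact, second countable group acting continuously, properly, and transitively on $\X$ by isometries.
Let $\vol$ be the image of a Haar measure under $g\mapsto go$, and set $v(t):=\vol B(o,t)$.
We call $\X$ a \emph{homogeneous hyperbolic space} with \emph{growth rate} $h>0$ if the following hold.
\begin{enumerate}
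\item[(H1)] For all $x,y$ and every integer $0\le t\le |xy|$, there is a point $m$ with $|xm|=t$ and $|my|=|xy|-t$.
\item[(H2)] There is an integer $\delta\ge1$ such that, for all $x,y,z,w$,
\[
|xy|+|zw|\le\max\big\{|xz|+|yw|,\ |xw|+|yz|\big\}+2\delta.
\]
\item[(H3)] There is a constant $A\ge1$ such that $A^{-1}e^{ht}\le v(t)\le Ae^{ht}$ for all $t\ge1$.
\end{enumerate}
\end{defn}

Condition (H2) is Gromov's four point condition; see \cite[Chapter III.H]{BH99}.
A rank one symmetric space of noncompact type satisfies the definition, with $G$ its isometry group and $\vol$ its Riemannian volume.
For $\HH^d$ we have $h=d-1$.
The vertex set of a Cayley graph of a non-elementary hyperbolic group $G$ also satisfies it, with counting measure.
In that case (H3) is a theorem of Coornaert \cite{Coo93}.

All integrals over $\X$ are taken with respect to $\vol$.
We use the \emph{mass transport principle} (see \cite{BLPS99}) in the following form.
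If $F:\X^n\to[0,\infty]$ is measurable and invariant under the diagonal action of $G$, and we set one variable equal to $o$ and integrate over the others, then the result does not depend on which variable we chose.
For $n=2$ this is the identity
\[
\int_G F(o,go)\,dg=\int_G F(g^{-1}o,o)\,dg=\int_G F(go,o)\,dg,
\]
which holds by unimodularity.
The general case follows by first integrating out $n-2$ variables.

\begin{defn}
Let $0<T\le\infty$, and let $\eta$ be a Poisson process on $\X\times[0,T]$ whose intensity is the product of $\vol$ and Lebesgue measure.
When $T=\infty$, we read $[0,T]$ as $[0,\infty)$.
An \emph{$\ell$-separated Poisson factor} is a random set $X=\phi(\eta)$, where $\phi$ is a measurable $G$-equivariant map from locally finite subsets of $\X\times[0,T]$ to $\ell$-separated subsets of $\X$.
Its \emph{intensity} is the number $\rho$ such that $\E\,\#(X\cap E)=\rho\vol(E)$ for all Borel sets $E$.
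\end{defn}

Allowing $T=\infty$ only strengthens Theorem \ref{upper}.
On a Cayley graph it lets us include all factors of i.i.d., since the first arrival times at the vertices are independent continuous labels.

Next, we define the cones.
Set $L:=2\delta+8$, and fix an integer $k\ge1$ with $A^{-1}e^{hk}\ge A+1$.
By (H3),
\begin{equation}\label{shell}
v(t+k)-v(t)\ge e^{ht}\qquad\text{for all }t\ge1.
\end{equation}
The constants $L$ and $k$ depend only on $\X$.
Let $R\ge2$ be an integer, which will later be close to $\ell/2$.

\begin{defn}
A \emph{gate} is an ordered pair $(x,y)$ of points with $L-2\le|xy|\le L+2$.
Its \emph{cone} and its \emph{rear half-space} are
\begin{align*}
C(x,y)&:=\big\{w: R-1\le|yw|\le R+k+1\ \text{ and }\ |xw|\ge|yw|+L-2\big\},\\
H(x,y)&:=\big\{z:|xz|\le|yz|\big\}.
\end{align*}
\end{defn}

Thus the cone lies beyond $y$, while the rear half-space lies on the side of $x$.
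The reverse $(y,x)$ of a gate is again a gate, and $H(x,y)\cup H(y,x)=\X$.
Our first lemma describes the pairs of points that lie in opposite cones.

\begin{lem}\label{opposite}
\begin{enumerate}
\item For every gate $(x,y)$, the set $C(x,y)\cup C(y,x)$ has diameter at most $2R+2k+L+4$. Moreover, $|ww'|\ge2R$ whenever $w\in C(x,y)$ and $w'\in C(y,x)$.
\item If $2R+L\le|ww'|\le2R+L+k$, then the gates $(x,y)$ with $w\in C(x,y)$ and $w'\in C(y,x)$ form a subset of $\X^2$ of measure at least $v(1)^2$.
\end{enumerate}
\end{lem}

\begin{proof}
The bound on the diameter is the triangle inequality.
If $w\in C(x,y)$ and $w'\in C(y,x)$, then
\[
|xw|+|yw'|\ge|yw|+|xw'|+2L-4.
\]
Since $2L-4>2\delta$, condition (H2) forces $|xw|+|yw'|\le|xy|+|ww'|+2\delta$.
Therefore
\[
|ww'|\ge 2(R-1)+(2L-4)-(L+2)-2\delta=2R.
\]

For the second statement, apply (H1) twice to find points $x_0,y_0$ with
\[
|w'x_0|=R,\qquad |x_0y_0|=L,\qquad |y_0w|=|ww'|-R-L\in[R,R+k].
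\]
Then $|x_0w|=|y_0w|+L$ and $|y_0w'|=R+L$.
For all $x\in B(x_0,1)$ and $y\in B(y_0,1)$, the triangle inequality shows that $(x,y)$ is a gate, that $w\in C(x,y)$, and that $w'\in C(y,x)$.
\end{proof}

The second lemma says that few gates stand between two given points.
It is essential that the bound does not depend on $R$.

\begin{lem}\label{few gates}
Set $M:=v(k+4\delta+6)\,v(L+2)$.
For all $w,z\in\X$, the gates $(x,y)$ with $w\in C(x,y)$ and $z\in H(x,y)$ form a subset of $\X^2$ of measure at most $M$.
\end{lem}

\begin{proof}
For such a gate we have $|wx|+|yz|\ge|wy|+|xz|+L-2$.
Since $L-2>2\delta$, condition (H2) forces $|wx|+|yz|\le|wz|+|xy|+2\delta$.
Using $|wx|\ge|wy|+L-2$ and $|xy|\le L+2$, we obtain
\begin{equation}\label{near geodesic}
|wy|+|yz|\le|wz|+2\delta+4.
\end{equation}
Let $(x',y')$ be a second such gate.
The distances $|wy|$ and $|wy'|$ differ by at most $k+2$.
Hence (H2), together with \eqref{near geodesic} for $y$ and for $y'$, gives
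\[
|yy'|+|wz|\le\max\big\{|wy|+|y'z|,\ |wy'|+|yz|\big\}+2\delta\le|wz|+k+4\delta+6.
\]
So all possible points $y$ lie in one ball of radius $k+4\delta+6$.
For each of them, $x$ lies in $B(y,L+2)$.
\end{proof}

\section{Information Measures}\label{information}

In this section there is no geometry.
Let $Z=\X\times[0,T]$, let $\mu$ be the intensity measure of $\eta$, and let $F$ be a bounded measurable function of a configuration in $Z$, with values in $\R^n$.

Give each point of $\eta$ an independent uniform label in $[0,1]$, and reveal the points in order of their labels.
At stage $s$, the revealed points form a Poisson process $\eta_s$ of intensity $s\mu$.
The remaining points form an independent Poisson process $\eta'_{1-s}$ of intensity $(1-s)\mu$.
For $\zeta\in Z$ we define
\[
u(s,\omega):=\E\,F(\omega\cup\eta'_{1-s}),\qquad F_s:=u(s,\eta_s),\qquad F_s^\zeta:=u(s,\eta_s\cup\{\zeta\}).
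\]
Thus $F_s$ is our prediction of $F=F(\eta)$ at stage $s$, and $F_s^\zeta$ is what the prediction becomes if a point is then revealed at $\zeta$.
For a differentiable function $\Phi$, write
\[
D_\Phi(\xi',\xi):=\Phi(\xi')-\Phi(\xi)-\nabla\Phi(\xi)\cdot(\xi'-\xi).
\]
This expression is linear in $\Phi$, and it is nonnegative when $\Phi$ is convex.

The following identity is a standard consequence of martingale representation on Poisson space; see Wu \cite{Wu00} and Last and Penrose \cite{LP11}.
We include a direct proof.

\begin{lem}\label{identity}
Suppose that $F$ takes values in a compact convex set $K\subset\R^n$ and that $\Phi$ is $C^2$ on a neighborhood of $K$.
Then
\[
\E\,\Phi(F)-\Phi(\E F)=\int_0^1\!\!\int_Z\E\,D_\Phi(F_s^\zeta,F_s)\,\mu(d\zeta)\,ds,
\]
and the integral converges absolutely.
\end{lem}

\begin{proof}
First suppose that $F$ depends only on the points in a set of finite measure.
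We may then assume that $\mu(Z)<\infty$.
For every bounded measurable $Q$,
\[
\E\,Q(\eta_s)=e^{-s\mu(Z)}\sum_{j\ge0}\frac{s^j}{j!}\int_{Z^j}Q(\{\zeta_1,\dots,\zeta_j\})\,d\mu^{j}.
\]
Differentiating the series gives
\begin{equation}\label{derivative}
\frac{d}{ds}\E\,Q(\eta_s)=\int_Z\E\big[Q(\eta_s\cup\{\zeta\})-Q(\eta_s)\big]\,\mu(d\zeta).
\end{equation}
Applied to $\eta'_{1-s}$, this formula yields
\[
\partial_su(s,\omega)=-\int_Z\big[u(s,\omega\cup\{\zeta\})-u(s,\omega)\big]\,\mu(d\zeta),
\]
which is continuous in $s$ and uniformly bounded.
By \eqref{derivative} and the chain rule,
\[
\frac{d}{ds}\E\,\Phi(F_s)=\int_Z\E\big[\Phi(F_s^\zeta)-\Phi(F_s)-\nabla\Phi(F_s)\cdot(F_s^\zeta-F_s)\big]\,\mu(d\zeta).
\]
Since $F_0=\E F$ and $F_1=F$, integrating over $s$ proves the identity in this case.

In general, exhaust $Z$ by increasing sets $Z_N$ of finite measure, and let $F^{(N)}$ be obtained from $F$ by integrating out the points outside $Z_N$.
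This function takes values in $K$ and converges to $F$ almost surely.
For fixed $s$ and $\zeta\in Z_N$, the pair $\big(F^{(N),\zeta}_s,F^{(N)}_s\big)$ is the conditional expectation of $(F_s^\zeta,F_s)$ given $\eta_s\cap Z_N$.
It therefore converges almost surely to $(F_s^\zeta,F_s)$.
For $\zeta\notin Z_N$, its two entries are equal.
It follows that $\E\big\|F^{(N),\zeta}_s-F^{(N)}_s\big\|^2$ increases to $\E\|F_s^\zeta-F_s\|^2$.
The first case with $\Phi=\|\cdot\|^2$ and monotone convergence now give
\[
\int_0^1\!\!\int_Z\E\|F_s^\zeta-F_s\|^2\,\mu(d\zeta)\,ds=\E\|F\|^2-\|\E F\|^2<\infty.
\]
On $K\times K$, the function $|D_\Phi(\xi',\xi)|$ is at most a constant times $\|\xi'-\xi\|^2$.
Dominated convergence therefore allows us to pass to the limit in the identity for $F^{(N)}$.
\end{proof}

For $\Phi(t)=t\log t$, the function $D_\Phi$ is
\[
\beta(t',t):=t'\log(t'/t)-t'+t\ \ge0.
\]

\begin{defn}
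Let $F$ be real valued, bounded, and bounded below by a positive constant.
Its \emph{information measure} is the measure on $Z$ given by
\[
I_F(E):=\int_0^1\!\!\int_E\E\,\beta(F_s^\zeta,F_s)\,\mu(d\zeta)\,ds.
\]
\end{defn}

We need two properties of this measure.
First, Lemma \ref{identity} gives its total mass:
\begin{equation}\label{total}
I_F(Z)=\E[F\log F]-\E F\log\E F.
\end{equation}
Second, it is subadditive.
Suppose that $F=\int f(w)\,\nu(dw)$, where $\nu$ is a finite nonzero measure and the functions $f(w)$ are jointly measurable with common positive upper and lower bounds.
Then $F_s=\int f(w)_s\,\nu(dw)$, and likewise for $F_s^\zeta$.
The log-sum inequality says that $\beta\big(\int t'\,d\nu,\int t\,d\nu\big)\le\int\beta(t',t)\,d\nu$, so
\begin{equation}\label{subadditive}
I_F(E)\le\int I_{f(w)}(E)\,\nu(dw).
\end{equation}

We now come to the key inequality.
It bounds the cost of making two functions avoid each other, and it lets us choose, for each location in $Z$, which of the two is charged.
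Potentials with a separate convexity property for each of two parties are familiar from information complexity \cite{MI13,BGPW13}; the proof uses one of this kind.

\begin{prop}\label{coordination}
Let $a$ and $b$ be measurable functions of the configuration, bounded below by a positive constant, with $a+b\le1$.
If $Z=Z_a\cup Z_b$, then
\[
\E a\cdot\E b\le2\,\E[ab]+5I_a(Z_a)+5I_b(Z_b).
\]
\end{prop}

\begin{proof}
Let $\Psi(\xi_1,\xi_2):=\xi_1\xi_2(1+\xi_1+\xi_2)$.
The Hessian of $\Psi+5\xi_1\log\xi_1$ is
\[
\begin{pmatrix}2\xi_2+5/\xi_1&1+2\xi_1+2\xi_2\\ 1+2\xi_1+2\xi_2&2\xi_1\end{pmatrix}.
\]
On the region $\xi_1,\xi_2>0$, $\xi_1+\xi_2\le1$, its diagonal entries are positive and its determinant is at least $10-9>0$.
Hence $\Psi+5\xi_1\log\xi_1$ is convex there.
By symmetry, so is $\Psi+5\xi_2\log\xi_2$.
For $F=(a,b)$, this means that both of the inequalities
\[
D_\Psi(F_s^\zeta,F_s)\ge-5\beta(a_s^\zeta,a_s)\qquad\text{and}\qquad D_\Psi(F_s^\zeta,F_s)\ge-5\beta(b_s^\zeta,b_s)
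\]
hold for every $\zeta$.
Use the first for $\zeta\in Z_a$ and the second for all other $\zeta$.
Lemma \ref{identity} then gives
\[
\E\,\Psi(a,b)-\Psi(\E a,\E b)\ge-5I_a(Z_a)-5I_b(Z_b).
\]
To finish, note that $\xi_1\xi_2\le\Psi(\xi_1,\xi_2)\le2\xi_1\xi_2$ on our region.
\end{proof}

\section{Separated Poisson Factors}\label{upper section}

In this section we prove Theorem \ref{upper}.
We apply Proposition \ref{coordination} to the two cones of a gate, charging each cone for the information that it receives from its rear half-space.
We then integrate over all gates.

\begin{prop}\label{budget}
Let $R\ge2$ be an integer with $2R+2k+L+6<\ell$.
Let $X$ be an $\ell$-separated Poisson factor of intensity $\rho>0$, and set $p:=\rho\,v(1)$.
Then
\[
p\,\big(v(2R+L+k)-v(2R+L)\big)\le\frac{10M}{v(1)}\log\frac1p.
\]
\end{prop}

\begin{proof}
Let $\chi$ be the indicator function of $\bigcup_{x\in X}B(x,1)$.
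These balls are disjoint, so $\E\chi(w)=p$ for all $w$.
Fix $0<\varepsilon<1$ and set
\[
f(w):=(1-\varepsilon)\chi(w)+\varepsilon p.
\]
Then $\varepsilon p\le f(w)\le1$ and $\E f(w)=p$.
We measure the information that $w$ receives from $z\in\X$ by
\[
i(w,z):=\int_0^1\!\!\int_0^T\E\,\beta\big(f(w)_s^{(z,t)},f(w)_s\big)\,dt\,ds.
\]
Thus $I_{f(w)}(E\times[0,T])=\int_Ei(w,z)\,dz$.
Since $X$ is an equivariant function of $\eta$, the kernel $i$ is invariant under the diagonal action of $G$.
Since $f\log f\le0$, equation \eqref{total} gives
\begin{equation}\label{supply}
\int_\X i(w,z)\,dz\le p\log\frac1p.
\end{equation}

For a gate $(x,y)$, set
\[
J(x,y):=\int_{C(x,y)}\int_{H(x,y)}i(w,z)\,dz\,dw.
\]
We claim that
\begin{equation}\label{demand}
\rho^2\vol C(x,y)\,\vol C(y,x)\le2\varepsilon+\frac5{v(1)}\big(J(x,y)+J(y,x)\big).
\end{equation}
This is clear if either cone has volume zero, so assume otherwise and define
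\[
a:=\frac1{v(1)}\int_{C(x,y)}f(w)\,dw,\qquad b:=\frac1{v(1)}\int_{C(y,x)}f(w)\,dw.
\]
These functions are bounded below by a positive constant, and $\E a\cdot\E b$ is the left side of \eqref{demand}.

Let $W:=C(x,y)\cup C(y,x)$.
By the first part of Lemma \ref{opposite}, this union is disjoint, and any two points within distance $1$ of $W$ are at distance at most $2R+2k+L+6<\ell$.
So at most one of the unit balls about the points of $X$ meets $W$.
It follows that $\int_W\chi\le v(1)$.
Taking expectations gives $p\vol W\le v(1)$, and together these show that $a+b\le1$.
Furthermore, the two cones are at distance at least $2R>2$, so a unit ball meets at most one of them.
Thus $\chi$ vanishes on one of the cones, and
\[
ab\le\min\{a,b\}\le\frac{\varepsilon p\vol W}{v(1)}\le\varepsilon.
\]
Now apply Proposition \ref{coordination} with $Z_a=H(x,y)\times[0,T]$ and $Z_b=H(y,x)\times[0,T]$.
By \eqref{subadditive}, we have $I_a(Z_a)\le J(x,y)/v(1)$ and $I_b(Z_b)\le J(y,x)/v(1)$.
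This proves \eqref{demand}.

It remains to set $x=o$ and integrate \eqref{demand} over the set $Y$ of points $y$ for which $(o,y)$ is a gate.
For the left side, consider the indicator function of the set of quadruples $(x,y,w,w')$ such that $(x,y)$ is a gate, $w\in C(x,y)$, and $w'\in C(y,x)$.
By mass transport, we may fix $w'=o$ instead of $x=o$.
The second part of Lemma \ref{opposite} then gives
\[
\int_Y\vol C(o,y)\,\vol C(y,o)\,dy\ge v(1)^2\big(v(2R+L+k)-v(2R+L)\big).
\]
For the right side, consider the function of $(x,y,w,z)$ that equals $i(w,z)$ when $(x,y)$ is a gate, $w\in C(x,y)$, and $z\in H(x,y)$, and that vanishes otherwise.
By mass transport, we may fix $w=o$ instead of $x=o$ or $y=o$.
Lemma \ref{few gates} and \eqref{supply} then give
\[
\int_YJ(o,y)\,dy=\int_YJ(y,o)\,dy\le M\int_\X i(o,z)\,dz\le Mp\log\frac1p.
\]
Altogether,
\[
p^2\big(v(2R+L+k)-v(2R+L)\big)\le2\varepsilon\,v(L+2)+\frac{10M}{v(1)}\,p\log\frac1p.
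\]
Let $\varepsilon\to0$ and divide by $p$.
\end{proof}

Taking the cones as long as possible yields the upper bound.

\begin{TB}
\uppertext
\end{TB}

\begin{proof}
Let $R:=\lfloor(\ell-L-2k-7)/2\rfloor$.
For large $\ell$ this satisfies the hypotheses of Proposition \ref{budget}, and $2R+L\ge\ell-2k-9$.
We may assume that the intensity $\rho$ is positive.
By the proposition and \eqref{shell}, the number $p=\rho\,v(1)$ satisfies
\[
p\,e^{h\ell}\le C_1\log\frac1p,\qquad\text{where }C_1:=\frac{10Me^{h(2k+9)}}{v(1)}.
\]
Either $p\le e^{-h\ell}$, or else $\log(1/p)\le h\ell$ and hence $p\le C_1h\ell e^{-h\ell}$.
In both cases (H3) gives $\rho\le C\ell/v(\ell)$, with $C$ depending only on $\X$.
\end{proof}

\section{Greedy Packings}\label{greedy}

In this section we show that the greedy rule attains the order of magnitude in Theorem \ref{upper}.
The argument is a continuous-time version of Shearer's proof for triangle-free graphs \cite{She83}.
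In our setting triangles do occur, but hyperbolicity makes them rare.

Fix $\ell\ge1$ and $T<\infty$, and abbreviate $V:=v(\ell)$ and $B_x:=B(x,\ell)$.
\emph{Random sequential adsorption} accepts a point $(x,t)\in\eta$ if there is no accepted point $(x',t')$ with $t'<t$ and $x'\in B_x$.
To see that this is well defined, consider chains of $n$ points of $\eta$ with decreasing times and with consecutive positions at distance at most $\ell$.
The expected number of such chains starting in a bounded set $E$ is $\vol(E)V^{n-1}T^n/n!$, which tends to zero.
So, almost surely, all arrival times are distinct and the status of each point is decided by a finite recursion.
On the exceptional invariant null set we accept nothing.
The positions of the accepted points form an $\ell$-separated Poisson factor.

We measure the triangles by
\[
\tau:=\int_{B_o}\vol(B_o\cap B_x)\,dx.
\]

\begin{lem}\label{triangles}
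There is a constant $C_2$, depending only on $\X$, such that $\tau\le C_2e^{3h\ell/2}$.
\end{lem}

\begin{proof}
Let $x\in B_o$, and set $j:=\lfloor|ox|/2\rfloor$.
By (H1), there is a point $m$ with $|om|=j$ and $|mx|=|ox|-j\ge j$.
For $y\in B_o\cap B_x$, condition (H2) gives
\[
|ym|+|ox|\le\max\big\{|yo|+|mx|,\ |yx|+|om|\big\}+2\delta\le\ell+|ox|-j+2\delta.
\]
Hence $B_o\cap B_x\subset B(m,\ell-j+2\delta)$.
The points $x$ with a given value of $j$ lie in $B(o,2j+2)$.
By (H3),
\[
\tau\le\sum_{0\le j\le\ell/2}v(2j+2)\,v(\ell-j+2\delta)\le A^2e^{h(\ell+2\delta+2)}\sum_{0\le j\le\ell/2}e^{hj}\le C_2e^{3h\ell/2}.\qedhere
\]
\end{proof}

\begin{prop}\label{adsorption}
Random sequential adsorption with $T=\tau^{-1/2}$ has intensity at least
\[
\frac1V\Big(\log\big(1+V\tau^{-1/2}\big)-\frac14\Big).
\]
\end{prop}

\begin{proof}
Call $x\in\X$ \emph{free} at time $t$ if no point with position in $B_x$ has been accepted before time $t$.
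Let $q_t(x_1,\dots,x_n)$ be the probability that $x_1,\dots,x_n$ are all free at time $t$.
These points stop being simultaneously free exactly when a Poisson point arrives at a free position in $N:=B_{x_1}\cup\dots\cup B_{x_n}$.
The Mecke equation \cite[Theorem 4.1]{LP18} states that $\E\sum_{\zeta\in\eta}Q(\zeta,\eta\setminus\{\zeta\})=\int\E\,Q(\zeta,\eta)\,\mu(d\zeta)$ for measurable $Q\ge0$.
It gives
\begin{equation}\label{hierarchy}
1-q_t(x_1,\dots,x_n)=\int_0^t\!\!\int_Nq_s(x_1,\dots,x_n,y)\,dy\,ds.
\end{equation}
It also shows that the intensity of accepted points is $\int_0^Tq_t(o)\,dt$.
By \eqref{hierarchy}, all of the functions $q_t$ are continuous in $t$, and hence continuously differentiable.

Set
\[
m_0(t):=q_t(o),\qquad m_1(t):=\int_{B_o}q_t(o,x)\,dx,\qquad m_2(t):=\int_{B_o}\int_{B_o}q_t(o,x,y)\,dy\,dx.
\]
Then $m_j(t)$ is the $j^{\text{th}}$ moment of the free volume in $B_o$, restricted to the event that $o$ is free.
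By the Cauchy--Schwarz inequality, $m_1^2\le m_0m_2$.
Also $m_0(t)\ge e^{-Vt}>0$.
Equation \eqref{hierarchy} gives $m_0'=-m_1$ and
\[
m_1'=-\int_{B_o}\int_{B_o\cup B_x}q_t(o,x,y)\,dy\,dx.
\]
Expand the inner integral by inclusion and exclusion.
The range $y\in B_o$ contributes $m_2$, and by mass transport so does the range $y\in B_x$.
The range $y\in B_o\cap B_x$ contributes at most $\tau m_0$.
Therefore
\[
m_1'\le-2m_2+\tau m_0\le-\frac{2m_1^2}{m_0}+\tau m_0.
\]
The function $g:=1/m_0$ thus satisfies $g(0)=1$, $g'(0)=V$, and
\[
g''=\frac{m_1'}{m_0^2}+\frac{2m_1^2}{m_0^3}\le\tau g.
\]
Write $\sigma:=\sqrt\tau$.
By variation of constants,
\begin{align*}
g(t)&=\cosh(\sigma t)+\frac V\sigma\sinh(\sigma t)+\int_0^t\frac{\sinh(\sigma(t-s))}{\sigma}\big(g''(s)-\tau g(s)\big)\,ds\\
&\le(1+Vt)\cosh(\sigma t).
\end{align*}
Finally, $1/\cosh(\sigma t)\ge1-\tau t^2/2$, so
\[
\int_0^Tm_0(t)\,dt\ge\int_0^T\frac{dt}{1+Vt}-\int_0^T\frac{\tau t}{2V}\,dt=\frac{\log(1+VT)}{V}-\frac1{4V}.\qedhere
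\]
\end{proof}

The two preceding results give the lower bound.

\begin{TC}
\lowertext
\end{TC}

\begin{proof}
By (H3) and Lemma \ref{triangles}, we have $V\tau^{-1/2}\ge A^{-1}C_2^{-1/2}e^{h\ell/4}$.
Substitute this into Proposition \ref{adsorption}.
\end{proof}

We can now return to ball packings.

\begin{TA}
\maintext
\end{TA}

\begin{proof}
The centers of a packing by balls of radius $r$ form a $2r$-separated set, and conversely.
If the centers have intensity $\rho$, then the packing has density $\rho\,v(r)$.
By Theorems \ref{upper} and \ref{lower}, for large $r$ the quantity $\DP(\HH^d,r)$ lies between two positive constant multiples of $r\,v(r)/v(2r)$.
By (H3) with $h=d-1$, this has order $re^{-(d-1)r}$.
On a bounded interval $1\le r\le r_0$, the density is at most $1$.
It is also bounded away from zero there, because a $2r_0$-separated set is $2r$-separated.
Adjusting the constants completes the proof.
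\end{proof}

\section{Remarks and Future Directions}\label{remarks}

We close with two consequences of our bounds and two problems that they leave open.

\subsection{Completely Saturated Packings}

A packing is \emph{completely saturated} if no finite set of its balls can be replaced by a larger number of balls.
In Euclidean space such packings have optimal density.
Bowen, Michelen, and Perkins observed that $\DP(\HH^d,r)$ is attained by a weak limit of Poisson factors, and proved that every weak limit attaining it is almost surely completely saturated \cite[Theorem 8]{BMP26}.
They concluded that completely saturated invariant packings of $\HH^2$ can be suboptimal.
Combining their theorem with Theorem \ref{main} shows that such packings can be exponentially sparse in every dimension.

\begin{cor}
For all $d\ge2$ and $r\ge1$, there is an isometry-invariant random packing of $\HH^d$ by balls of radius $r$ that is almost surely completely saturated and has density at most $C_d\,re^{-(d-1)r}$.
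\end{cor}

\subsection{Colorings of Hyperbolic Groups}

A \emph{distance-$\ell$ coloring} of a graph gives different colors to any two distinct vertices at distance at most $\ell$.
On a hyperbolic group, requiring the coloring to be a factor of i.i.d.\ nearly squares the number of colors needed.

\begin{cor}
Let $\X$ be a Cayley graph of a non-elementary hyperbolic group, with growth rate $h$.
There are constants $c,C>0$ such that, for all large $\ell$, the graph $\X$ has a distance-$\ell$ coloring with at most $Ce^{h\ell/2}$ colors, while every distance-$\ell$ coloring that is a factor of i.i.d.\ uses at least $ce^{h\ell}/\ell$ colors.
\end{cor}

\begin{proof}
The color classes of a factor of i.i.d.\ coloring are $\ell$-separated Poisson factors whose intensities sum to $1$.
The lower bound therefore follows from Theorem \ref{upper}.

For the upper bound, color the vertices greedily in order of their distance from $o$.
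Let $j:=\lfloor\ell/2\rfloor$, and consider the vertices $y$ with $|xy|\le\ell$ that precede a given vertex $x$.
If $|ox|<j$, they lie in $B(o,j)$.
Otherwise, choose $m$ with $|xm|=j$ and $|mo|=|ox|-j$.
Since $|oy|\le|ox|$, condition (H2) gives $|ym|\le\max\{\ell-j,j\}+2\delta$.
In both cases there are at most $v(\ell/2+1+2\delta)$ such vertices, and (H3) applies.
\end{proof}

\subsection{The Leading Constant}

We have not determined the leading constant in Theorem \ref{main}.
Lemma \ref{few gates} and Proposition \ref{coordination} each lose a constant factor, and Proposition \ref{adsorption} stops the greedy process early.
The theorem of Rahman and Vir\'ag suggests that the best intensity is asymptotic to $\log v(2r)/v(2r)$, which is four times our lower bound.

\begin{conj}
For every $d\ge2$, we have $\DP(\HH^d,r)=(2+o(1))(d-1)\,re^{-(d-1)r}$ as $r\to\infty$.
\end{conj}

\subsection{Higher Rank}

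The results of Section \ref{information} do not use the geometry of $\X$.
Lemma \ref{few gates}, on the other hand, uses the thinness of triangles, which fails in the presence of flats.

\begin{question}
Let $\X$ be a symmetric space of noncompact type and rank at least two.
Does every $\ell$-separated Poisson factor in $\X$ have intensity $O\big(\log v(\ell)/v(\ell)\big)$ as $\ell\to\infty$?
\end{question}

\end{document}
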